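# A commutator proof of $L^p$ solvability for the Stokes system on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kilty and Mitrea–Wright that the $L^p$ Dirichlet problem for the Stokes system in a bounded Lipschitz domain of $\mathbb R^d$, $d\ge4$, is uniquely solvable for $2-\varepsilon<p<\frac{2(d-1)}{d-3}+\varepsilon$. We multiply the boundary integral equation by the distance to the support of the data. The resulting commutator gains one derivative, and Sobolev's inequality and a geometric series finish the proof. The same two lemmas give Kilty's two solvability criteria.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge4$, be a bounded Lipschitz domain with connected boundary $\Sigma$ and outward unit normal $N$. For $Q\in\Sigma$ put
$$\delta(x)=\operatorname{dist}(x,\Sigma),\qquad \Gamma(Q)=\{x\in\Omega:|x-Q|<2\delta(x)\},\qquad u^*(Q)=\sup_{\Gamma(Q)}|u|.$$
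The spaces $L^p$ and $W^{1,p}$ are taken on $\Sigma$, with norms $\|\cdot\|_p$ and $\|\cdot\|_{1,p}$. A subscript $N$ denotes the subspace of vector fields with $\int_\Sigma f\cdot N\,d\sigma=0$. A *ball* is a set $\Delta(Q,r)=B(Q,r)\cap\Sigma$. We write $|E|$ for surface measure and $\langle h\rangle_{p,B}=(|B|^{-1}\int_B|h|^p\,d\sigma)^{1/p}$.

We say that $(D)_p$ *holds* if, for every $f\in L^p_N$, the problem
$$\Delta u=\nabla\pi,\quad \operatorname{div}u=0\ \text{ in }\Omega,\qquad u\to f\ \text{ nontangentially a.e.},\qquad u^*\in L^p$$
has a solution, unique up to a constant in $\pi$, and $\|u^*\|_p\le C\|f\|_p$.

We prove all three main results of Kilty [8]. The first is his Corollary 1.3.

**Theorem 1.** *There is $\varepsilon>0$, depending only on $d$ and the Lipschitz character of $\Omega$, such that $(D)_p$ holds for*
$$2-\varepsilon<p<\frac{2(d-1)}{d-3}+\varepsilon .$$

The other two are his Theorems 1.1 and 1.2.

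**Theorem 2.** *Fix $r_0>0$. Below, $Q$ ranges over $\Sigma$, and $u$ ranges over solutions with $u^*\in L^2$.*

*(a) Let $p>2$. Suppose that $\langle u^*\rangle_{p,\Delta(Q,r)}\le C\langle u^*\rangle_{2,\Delta(Q,2r)}$ whenever $r<r_0$ and $u=0$ on $\Delta(Q,3r)$. Then $(D)_p$ holds.*

*(b) Let $0<\lambda\le d$. Suppose that*
$$\int_{\Omega\cap B(Q,r)}|u|^2\le C\Big(\frac rR\Big)^\lambda\int_{\Omega\cap B(Q,R)}|u|^2$$
*whenever $r<R<r_0$ and $u=0$ on $\Delta(Q,R)$. Then $(D)_p$ holds for $2<p<2+\frac4{d-\lambda}$.*

### Earlier work

Fabes, Kenig and Verchota [5] solved the $L^2$ Dirichlet and regularity problems by layer potentials. All proofs of Theorem 1, including ours, start from this theory.

Shen [11] obtained the range of Theorem 1 for elliptic systems. He later proved the corresponding criteria [12] and the invertibility of the layer potentials in that range [13]. For the Stokes system, Theorem 1 is due independently to Kilty [8] and to Mitrea and Wright [10]. It is still quoted as the known range in [9].

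The shortest earlier route I know is Shen's, which has four steps.

1. Apply the regularity theorem on a family of small Lipschitz subdomains, average over the family, and use a boundary Caccioppoli inequality.
2. Deduce a reverse Hölder inequality for $u^*$, by fractional integration or, in [8, 12], by square function estimates.
3. Gain $\varepsilon$ from a self-improvement theorem of Gehring type.
4. Apply a real-variable theorem proved by a good-$\lambda$ argument.

### What is new

The new contribution is the proof. Let $A$ be the boundary double layer operator and suppose $Ag=f$. If $\rho$ is the distance to the support of $f$, then $\rho f=0$, so
$$A(\rho g)=[A,\rho]g .$$
The right side has one more derivative than $g$, and therefore so does $\rho g$. This one global identity controls $g$ on all Whitney balls outside the support of $f$ at once.

Together with Sobolev's inequality, it replaces steps 1 and 2. Step 3 disappears, because the perturbation that gives $2-\varepsilon$ also gives the upper $\varepsilon$. Step 4 becomes a geometric series.

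Thus the estimate in Theorem 1 needs no subdomains, Caccioppoli inequality, pressure estimate, square function, Gehring lemma or good-$\lambda$ inequality. It also shows directly that $A$ is invertible on $L^p_N$ throughout the range. The proof is in Sections 3 and 4. Theorem 2 is not used in it and is proved in Section 5.

## 2. Classical inputs

Put $n=d-1$ and rescale so that $\operatorname{diam}\Sigma=1$. Then $|\Delta(Q,r)|\approx r^n$ for $r\le2$. Until Section 5, constants depend only on $d$, the exponents and the Lipschitz character. We write $M$ for the uncentred Hardy–Littlewood maximal operator on $\Sigma$. For functions on $\Sigma$, $\nabla$ is the tangential gradient. Recall that widening the cones $\Gamma(Q)$ changes $\|u^*\|_p$ by at most a constant factor.

**(A) Singular integrals** (Coifman–McIntosh–Meyer [4], in the form given in [3]). Let $\Phi:\mathbb R^n\to\mathbb R^m$ be Lipschitz and let $G\in C^\infty(\mathbb R^m)$ be odd. The operators with kernels
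$$\frac{\mathbf 1_{|\xi-\eta|>\tau}}{|\xi-\eta|^{n}}\;G\Big(\frac{\Phi(\xi)-\Phi(\eta)}{|\xi-\eta|}\Big)$$
are bounded on $L^q(\mathbb R^n)$ for $1<q<\infty$, uniformly in $\tau>0$. The bound depends on $\Phi$ only through its Lipschitz constant.

**(B) The double layer potential** ([5]; [10, Ch. 4]). Let $\mathcal Dg$ be the Stokes double layer potential for the conormal derivative $\partial_Nu-\pi N$. With its associated pressure it solves the Stokes system. Its components are finite sums of integrals
$$\int_\Sigma k(x-y)N_l(y)g_j(y)\,d\sigma(y),$$
where $k$ is odd, homogeneous of degree $-n$ and smooth away from $0$. For $1<q<\infty$,
$$\|(\mathcal Dg)^*\|_q\le C\|g\|_q,\qquad \|(\nabla\mathcal Dg)^*\|_q\le C\|g\|_{1,q}.$$
In cones of any aperture, $\mathcal Dg$ has the nontangential limit $Ag=\frac12g+Kg$ a.e., where $K$ is the principal value operator with the same kernel. The operator $A$ is bounded from $L^q$ to $L^q_N$ and from $W^{1,q}$ to $W^{1,q}_N$.

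**(C) The $L^2$ theory** ([5]; see [10, §5.3] for this formulation). $(D)_2$ holds, and $A$ is an isomorphism of $L^2_N$ and of $W^{1,2}_N$, with bounds controlled by the Lipschitz character.

The last assertion is the operator form of the $L^2$ regularity theorem: the single layer $S:L^2/\mathbb RN\to W^{1,2}_N$ is an isomorphism, and $AS=SA^*$. We quote no solvability or invertibility result at any exponent other than $2$.

**(D) Šneĭberg's theorem** ([15]; [1, Thm. A.1]). An operator that is bounded on a complex interpolation scale and invertible at an interior point is invertible at nearby points. The neighbourhood and the bounds depend only on the point and the norms involved.

Let $e(x)=x$, so that $\int_\Sigma e\cdot N\,d\sigma=d\operatorname{vol}\Omega$, and set
$$Pf=f-c(f)\,e,\qquad c(f)=\frac1{d\operatorname{vol}\Omega}\int_\Sigma f\cdot N\,d\sigma .$$
For every $q$, $P$ projects $L^q$ onto $L^q_N$ and $W^{1,q}$ onto $W^{1,q}_N$. These subspaces therefore form complex interpolation scales. By (B), (C) and (D), there is $\varepsilon_0\in(0,1)$ such that
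$$A\text{ is an isomorphism of }L^q_N\text{ and of }W^{1,q}_N\quad\text{for }|q-2|\le\varepsilon_0.\tag{1}$$
The inverses agree, since all these spaces lie in $L^{2-\varepsilon_0}_N$, where $A$ is injective.

## 3. Two lemmas

The first lemma rests on a commutator estimate of Calderón's type [2]. Related estimates for the Dirichlet-to-Neumann map appear in [14].

**Lemma 3.** *Let $|q-2|\le\varepsilon_0$ and let $\rho:\Sigma\to[0,1]$ be $1$-Lipschitz. If $g\in L^q$ and $\rho Ag\in W^{1,q}$, then $\rho g\in W^{1,q}$ and*
$$\|\rho g\|_{1,q}\le C\big(\|\rho Ag\|_{1,q}+\|g\|_q\big).$$

*Proof.* We first show that
$$\|A(\rho g)-\rho Ag\|_{1,q}\le C\|g\|_q.\tag{2}$$
By (B), the components of this commutator are sums of terms
$$Jh(x)=\int_\Sigma k(x-y)\big(\rho(y)-\rho(x)\big)h(y)\,d\sigma(y),\qquad h=N_lg_j.$$
Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Define $J_\tau$ by replacing $k$ with $k_\tau(z)=\chi(|z|/\tau)k(z)$. The kernel of $J$ is $O(|x-y|^{1-n})$, so $J_\tau h\to Jh$ in $L^q$ and $\|Jh\|_q\le C\|h\|_q$. It remains to bound $\|\nabla J_\tau h\|_q$ uniformly in $\tau$.

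The function $J_\tau h$ is Lipschitz, and the product rule gives
$$|\nabla J_\tau h(x)|\le\Big|\int_\Sigma k_\tau(x-y)h(y)\,d\sigma(y)\Big|+\Big|\int_\Sigma\nabla k_\tau(x-y)\big(\rho(x)-\rho(y)\big)h(y)\,d\sigma(y)\Big|.$$
Both kernels are $O((\tau+|x-y|)^{-n})$. By a partition of unity we may therefore assume that $x$ and $y$ lie in one graph chart $\xi\mapsto(\xi,\psi(\xi))$. Up to an error $CMh(x)$ from the truncation, the two integrals are then of the form (A), with
$$\Phi(\xi)=\big(\xi,\ \psi(\xi),\ \rho(\xi,\psi(\xi))\big),\qquad G(z,w)=k(z)\quad\text{or}\quad G(z,w)=w\nabla k(z).$$
Here $(z,w)\in\mathbb R^d\times\mathbb R$, and $\Phi$ is extended to a Lipschitz map on $\mathbb R^n$. Both functions $G$ are odd. Only values with $|z|\ge1$ occur, so we may cut $G$ off near $z=0$. Now (A) proves (2).

Next,
$$AP(\rho g)=\rho Ag+\big(A(\rho g)-\rho Ag\big)-c(\rho g)Ae .$$
By (2) this lies in $W^{1,q}_N$, with norm at most $C(\|\rho Ag\|_{1,q}+\|g\|_q)$. By (1) the same bound holds for $P(\rho g)$, and hence for $\rho g=P(\rho g)+c(\rho g)e$. ∎

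**Whitney balls.** Fix $\kappa\in(0,\frac1{100}]$; for Theorem 1 take $\kappa=\frac1{100}$. Let $F\subset\Sigma$ be closed and nonempty. Vitali's lemma gives balls $B_i=\Delta(x_i,r_i)$, with $r_i=\kappa\operatorname{dist}(x_i,F)$, that cover $\Sigma\setminus F$ and for which the $\frac15B_i$ are disjoint. On $10B_i$ we have $\operatorname{dist}(\cdot,F)\approx r_i$. By comparison of measures, the balls $10B_i$ have bounded overlap.

The second lemma is a variant of Shen's extrapolation theorem [11]. We prove it by decomposing along the level sets of $M\mathbf 1_E$, a familiar device in restricted weak type estimates.

**Lemma 4.** *Let $1<q<s<\infty$, and let $T$ be sublinear and bounded on $L^q$. Suppose that whenever $f\in L^q$ vanishes outside a nonempty closed set $F$, there is a function $H$ with*
$$\|H\|_q\le C\|f\|_q,\qquad \langle Tf\rangle_{s,B_i}\le C\langle H\rangle_{q,4B_i}\quad\text{for all Whitney balls }B_i\text{ of }\Sigma\setminus F.\tag{3}$$
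*Then $T$ is bounded on $L^p$ for $q<p<s$.*

*Proof.* Let $f\in L^p$ and let $E\subset\Sigma$ have positive measure. The closed sets $F_k=\{M\mathbf 1_E\le2^{-k}\}$ decrease from $F_0=\Sigma$ and are eventually empty. So $f$ is the finite sum of the functions $f_k=f\mathbf 1_{F_k\setminus F_{k+1}}$, $k\ge0$. The maximal theorem gives $|\Sigma\setminus F_{k+1}|\le C2^k|E|$, whence
$$\|f_k\|_q\le C\,(2^k|E|)^{1/q-1/p}\|f\|_p .$$

Suppose $k\ge1$ and $F_k\ne\emptyset$. The Whitney balls $B_i$ of $\Sigma\setminus F_k$ cover almost all of $E$. Since $\frac2\kappa B_i$ meets $F_k$, we have $|E\cap B_i|\le C2^{-k}|B_i|$. By Hölder's inequality, (3) and bounded overlap,
$$\int_E|Tf_k|^q\,d\sigma\le\sum_i\Big(\frac{|E\cap B_i|}{|B_i|}\Big)^{1-q/s}|B_i|\,\langle Tf_k\rangle_{s,B_i}^q\le C2^{-k(1-q/s)}\|f_k\|_q^q .$$
For $k=0$ the final bound follows from boundedness on $L^q$. Summing in $k$ gives
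$$\|Tf\|_{L^q(E)}\le C\sum_{k\ge0}2^{-k(1/p-1/s)}\,|E|^{1/q-1/p}\|f\|_p\le C|E|^{1/q-1/p}\|f\|_p .$$
Taking $E=\{|Tf|>t\}$ yields $t|E|^{1/p}\le C\|f\|_p$. Thus $T$ is of weak type $(p,p)$ for every $p\in(q,s)$, and Marcinkiewicz interpolation finishes the proof. ∎

## 4. Proof of Theorem 1

**Existence and the estimate.** Put $q=2+\varepsilon_0<n$ and
$$s=\frac{nq}{n-q}>\frac{2n}{n-2}=\frac{2(d-1)}{d-3}.$$
We apply Lemma 4 to $T=A^{-1}P$, which is bounded on $L^q$ by (1).

Let $f\in L^q$ vanish outside $F$, and put $g=Tf$ and $\rho=\operatorname{dist}(\cdot,F)$. Since $\rho f=0$, we have $\rho Ag=-c(f)\rho e$. This is a Lipschitz function of norm at most $C\|f\|_q$. By Lemma 3,
$$H=|\nabla(\rho g)|+|g|\qquad\text{satisfies}\qquad\|H\|_q\le C\|f\|_q .$$
On $4B_i$ we have $\rho\approx r_i$, so Sobolev's inequality gives
$$\langle g\rangle_{s,B_i}\le\frac C{r_i}\langle\rho g\rangle_{s,B_i}\le C\langle\nabla(\rho g)\rangle_{q,4B_i}+\frac C{r_i}\langle\rho g\rangle_{q,4B_i}\le C\langle H\rangle_{q,4B_i}.$$
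This is (3). Hence $T$ is bounded on $L^p$ for $q<p<s$.

Together with (1), this shows that $A$ is an isomorphism of $L^p_N$ for $2-\varepsilon_0<p<s$. For $f\in L^p_N$, the field $u=\mathcal DA^{-1}f$ solves the problem, and $\|u^*\|_p\le C\|f\|_p$ by (B).

**Uniqueness.** For $p\ge2$ this follows from $(D)_2$. For $2-\varepsilon_0<p<2$ we recall the standard argument. Let $u$ be a solution with $u^*\in L^p$ and zero boundary values.

By [16, Thm. 1.12], $\Omega$ is exhausted by smooth domains $\Omega_j\Subset\Omega$ of uniformly controlled Lipschitz character. There are homeomorphisms $\Sigma\to\partial\Omega_j$, with uniformly bounded Jacobians, that move each point within its cone of some fixed aperture. Hence
$$\|u\|_{L^p(\partial\Omega_j)}\le C\|(u\mathbf 1_{\partial\Omega_j})^*\|_p\to0$$
by dominated convergence.

We may choose $\varepsilon_0$ from the outset so that (1) holds uniformly for the $\Omega_j$. By $(D)_2$ in $\Omega_j$, $u$ is the double layer solution with its own boundary values. So for fixed $x$ and large $j$, $|u(x)|\le C_x\|u\|_{L^p(\partial\Omega_j)}\to0$. Thus $u=0$ and $\pi$ is constant.

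Theorem 1 follows with $\varepsilon=\min\{\varepsilon_0,\ s-\frac{2n}{n-2}\}$. ∎

## 5. Proof of Theorem 2

Constants may now also depend on $r_0$ and on the constants in the hypotheses. Take $\kappa<r_0/2$. Uniqueness follows from $(D)_2$, so we only need to estimate the $L^2$ solution.

The hypotheses concern data that vanish on a ball, so we correct the flux at a distance. Choose two points of $\Sigma$ at distance $1$, and let $z$ be either one. Put $D=\Delta(z,\frac14)$ and $\Sigma'=\Sigma\setminus\Delta(z,\frac12)$. For $f\in L^2$ define
$$\tilde f=f-\Big(\frac1{|D|}\int_\Sigma f\cdot N\,d\sigma\Big)N\mathbf 1_D\in L^2_N,\qquad g=A^{-1}\tilde f,\qquad u=\mathcal Dg,\qquad Tf=\mathbf 1_{\Sigma'}u^*.$$
Then $T$ is sublinear and bounded on $L^2$. The two sets $\Sigma'$ cover $\Sigma$, and $\tilde f=f$ for $f\in L^p_N$. It therefore suffices to bound $T$ on $L^p$, which we do by Lemma 4 with $q=2$.

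Let $f$ vanish outside $F$. In (3) we need only consider a Whitney ball $B=\Delta(x_B,r)$ that meets $\Sigma'$. Since $r\le\frac1{100}$, we have $\operatorname{dist}(10B,D)\ge\frac1{10}$. In particular $u=0$ on $10B$.

**Part (a).** We use Gehring's lemma [6, Ch. V], transferred to $\Sigma$ by charts. It says that if $\langle h\rangle_{p,B'}\le C\langle h\rangle_{2,2B'}$ for all balls $B'$ centred in $2B$ of radius at most $2r$, then $\langle h\rangle_{s,B}\le C'\langle h\rangle_{p,2B}$. Here $s>p$ and $C'$ are independent of $h$ and $B$.

For all such $B'$ we have $3B'\subset10B$, so the hypothesis applies to $h=u^*$. Hence
$$\langle u^*\rangle_{s,B}\le C\langle u^*\rangle_{p,2B}\le C\langle u^*\rangle_{2,4B}.$$
This is (3) with $H=u^*$ and $s>p$, which proves (a).

**Part (b).** The hypothesis persists when $\lambda$ is decreased, so we may assume $a=(d-\lambda)/2>0$. Let $\rho=\operatorname{dist}(\cdot,F\cup D)$. Then $\rho Ag=0$, and by Lemma 3
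$$H=|\nabla(\rho g)|+Mg+M(u^*)\qquad\text{satisfies}\qquad\|H\|_2\le C\|f\|_2 .$$
Let $\phi$ be a cutoff equal to $1$ on $3B$, supported in $4B$, with Lipschitz constant at most $C/r$. Put
$$m=\langle H\rangle_{2,4B},\qquad V=m+r\,\big(\nabla\mathcal D(\phi g)\big)^{**},$$
where $**$ denotes the maximal function for sufficiently wide cones. Since $\rho\approx r$ on $4B$, we have $\|\phi g\|_{1,2}\le Cr^{-1}\|H\|_{L^2(4B)}$. By (B), therefore, $\langle V\rangle_{2,B}\le Cm$.

Let $Q\in B$ be a point where $u$ tends to $0$ in the wide cone; almost every $Q\in B$ qualifies. Let $x\in\Gamma(Q)$ and $t=\delta(x)/r$. We claim that, for a small constant $t_0>0$,
$$|u(x)|\le Cm\quad\text{if }t\ge t_0,\qquad\quad |u(x)|\le C\min\{tV(Q),\ t^{-a}m\}\quad\text{if }t<t_0.\tag{4}$$
We use the following immediate consequence of the definition of $\Gamma$. If $\hat y\in\Sigma$ is a nearest point to $y\in\Omega$, then
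$$|u(y)|\le u^*\quad\text{on }\Delta(\hat y,\delta(y)).\tag{5}$$

*The bound $Cm$.* If $t\ge t_0$, a ball of radius $C\delta(x)$ contains both $B$ and $\Delta(\hat x,\delta(x))$. So (5) gives $|u(x)|\le C\inf_BM(u^*)\le Cm$.

*The bound $CtV(Q)$.* If $t<t_0$, join $x$ to $Q$ by a path of length at most $C\delta(x)$ that lies in the wide cone at $Q$ and in $B(x_B,2r)$. In a graph chart, such a path goes up, across, and straight down to $Q$. Along it,
$$|\nabla\mathcal D((1-\phi)g)|\le C\int_{\Sigma\setminus3B}\frac{|g(w)|}{|w-x_B|^{n+1}}\,d\sigma(w)\le\frac Cr\inf_BMg\le\frac{Cm}r .$$
Thus $|\nabla u|\le CV(Q)/r$ on the path, and integration gives $|u(x)|\le CtV(Q)$.

*The bound $Ct^{-a}m$.* For $y\in\Omega\cap B(Q,r)$, (5) gives
$$|u(y)|^2\le C\int_{4B}u^*(w)^2\,|y-w|^{-n}\,d\sigma(w).$$
Integrating in $y$, we get $\int_{\Omega\cap B(Q,r)}|u|^2\le Cr^dm^2$. The interior estimate for the biharmonic function $u$ and the hypothesis now give
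$$|u(x)|^2\le\frac C{\delta(x)^d}\int_{\Omega\cap B(Q,3\delta(x))}|u|^2\le Ct^{\lambda-d}m^2 .$$
This proves (4).

We eliminate $t$ as in Hedberg's inequality [7]. With $\theta=a/(1+a)$,
$$\min\{tV,\ t^{-a}m\}\le(tV)^\theta(t^{-a}m)^{1-\theta}=V^\theta m^{1-\theta}.$$
Since $V\ge m$, (4) yields $u^*\le CV^\theta m^{1-\theta}$ a.e. on $B$. For $s=2/\theta=2+\frac4{d-\lambda}$ we obtain
$$\langle u^*\rangle_{s,B}\le C\langle V\rangle_{2,B}^\theta\, m^{1-\theta}\le C\langle H\rangle_{2,4B}.$$
This is (3), and Lemma 4 proves (b). ∎
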